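\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title{Springer's Theorem for Trialitarian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic not 2, a projective homogeneous variety under a group of type ${}^3D_4$ or ${}^6D_4$ has a rational point as soon as it carries a zero cycle of degree prime to 6. No hypothesis on the Tits algebras is needed. We also prove that the Rost invariant has trivial kernel for every isotropic simply connected trialitarian group, and we deduce a cohomological criterion for isotropy.
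\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{projective homogeneous variety} under a semisimple group $G$ over a field $k$ we mean the variety of parabolic subgroups of $G$ of a given Galois-stable type.

\begin{definition}
An absolutely simple $k$-group of type $D_4$ is \emph{trialitarian} if the absolute Galois group of $k$ permutes the three outer vertices of its Dynkin diagram transitively.
\end{definition}

Springer proved that a quadric with a point of odd degree has a rational point. The following question, discussed in \cite{Parimala}, asks how far this extends.

\begin{description}
\item[Q] For which groups $G$ does every projective homogeneous variety with a zero cycle of degree one have a rational point?
\end{description}

Some restriction is necessary, since Parimala \cite{Parimala} found a counterexample of outer type $A$. Positive results have come one family at a time. Parimala, Sridharan and Suresh \cite{PSS} treated hermitian forms over quaternion algebras with involution of the first kind. Nokhodkar \cite{Nokhodkar} allows any index, but considers Galois extensions only. For the exceptional types other than $E_8$, the variety of Borel subgroups is covered by Black's theorem on torsors under quasisplit groups \cite{Black}. Gille and Semenov \cite{GS} treated the 27-dimensional variety of type $E_7$, and Geldhauser and Petrov \cite{GP} certain varieties of type ${}^2E_6$.

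A trialitarian group can be isotropic without being quasisplit, and its isotropy is governed by a variety of dimension 9. To our knowledge {\bf Q} was open for this variety when the Tits algebra is not split. We answer {\bf Q} for all trialitarian groups.

\begin{theorem}\label{springer}
Let $G$ be a trialitarian group over a field $k$ of characteristic not 2, and let $Y$ be a projective homogeneous variety under $G$. If $Y$ has a zero cycle of degree prime to 6, then $Y(k)\neq\emptyset$.

In particular, an anisotropic trialitarian group stays anisotropic over every finite extension of degree prime to 6.
\end{theorem}

The Rost invariant $r_G$ is known to have trivial kernel when $G$ is a \emph{quasisplit} simply connected trialitarian group \cite{GaribaldiRost}, \cite{Chernousov}. Our method requires only that $G$ be isotropic.

\begin{theorem}\label{kernel}
Let $G$ be an isotropic simply connected trialitarian group over a field $k$ of characteristic not 2. Then
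\[
r_G:H^1(k,G)\to H^3(k,\mathbb Q/\mathbb Z(2))
\]
has trivial kernel.
\end{theorem}

Such a group comes with a cubic field extension $E/k$ and a quaternion $E$-algebra $Q$; see \cite{GaribaldiIso} and Section \ref{TG}. In terms of these we can say exactly which twists of $G$ are isotropic.

\begin{corollary}\label{criterion}
For $G$ as in Theorem \ref{kernel}, the twist of $G$ by $\xi\in H^1(k,G)$ is isotropic if and only if $r_G(\xi)=\cor_{E/k}((\lambda)\cup[Q])$ for some $\lambda\in E^*$.
\end{corollary}

Over its cubic field a trialitarian group becomes classical, and \cite{PSS} supplies a parabolic subgroup there. The difficulty is to return to $k$, since 3 is a torsion prime of $G$. The three conjugates of a general such parabolic determine a $k$-subgroup of type $A_2$. This is a group version of the fact that three general extremal elements of a Lie algebra generate $\mathfrak{sl}_3$ \cite{CSUW}. Producing $k$-subgroups from conjugate parabolics is a familiar device; compare \cite{Chernousov}. We then find a second subgroup of type $A_2$, placed so that twisting inside either subgroup can split the Tits algebra of the other. The theorems of Merkurjev--Suslin and of Black show that, under our hypotheses, neither twist changes $G$.

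Sections \ref{TG} and \ref{GC} fix notation and state the results we quote. Section \ref{A2} deals with groups of type $A_2$, and Section \ref{CL} with classical groups of type $D_4$. The passage from the cubic field to $k$ is made in Section \ref{TW}, and the statements above are proved in Section \ref{MR}.

\section{Trialitarian Groups}\label{TG}

All fields have characteristic not 2. Over a finite field our results follow from Lang's theorem, so we assume that $k$ is infinite. We write $k_s\subset\bar k$ for a separable and an algebraic closure, and $\Gamma=\Gal(k_s/k)$. A subscript denotes extension of scalars. A superscript, as in $G^\xi$, denotes twisting by a cocycle acting through conjugation.

Projective homogeneous varieties are unchanged by central isogenies, so we take $G$ to be simply connected of type $D_4$. Its root system is
\[
\Phi=\{\pm\varepsilon_i\pm\varepsilon_j:1\leq i<j\leq 4\},
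\]
with simple roots $\alpha_1,\dots,\alpha_4$ and central vertex $\alpha_2$. Let $X$ be the variety of maximal parabolic subgroups attached to $\alpha_2$. It has dimension 9. Since $\alpha_2$ is the only simple root not orthogonal to the highest root, these parabolics are the normalizers of the root subgroups of $G$.

The action of $\Gamma$ on $\{\alpha_1,\alpha_3,\alpha_4\}$ defines a cubic \'etale $k$-algebra $E$, which is a field exactly when $G$ is trialitarian. Assume that it is. Then $G$ remains trialitarian over every extension of degree prime to 3. We use the following standard facts; see \cite{Tits}, \cite{KMRT} and \cite{Borel}.

\begin{enumerate}
\item[(T1)] $G$ is isotropic if and only if $X(k)\neq\emptyset$. Over any extension of $k$, the existence of a parabolic of type $\{\alpha_1,\alpha_3,\alpha_4\}$ forces $G$ to be quasisplit.
\item[(T2)] $G_E=Spin(A,\sigma)$ for an $E$-algebra $A$ of degree 8 with orthogonal involution $\sigma$. The variety $X_E$ parametrizes the isotropic right ideals of $A$ of reduced dimension 2.
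\item[(T3)] Let $P\in X(k)$ have Levi subgroup $L$. The derived group of $L$ is $L'=R_{E/k}SL_1(Q)$ for a quaternion $E$-algebra $Q$, and $L/L'\cong G_m$. For every $F/k$ the map $H^1(F,L)\to H^1(F,G)$ has trivial kernel, and its image consists of the classes $\xi$ with $X^\xi(F)\neq\emptyset$.
\end{enumerate}

\begin{lemma}\label{levi}
Let $G$ be trialitarian and let $\xi\in H^1(k,G)$. If $G$ and $G^\xi$ are both isotropic, then $\xi$ comes from $H^1(k,L')=E^*/\Nrd(Q^*)$. Moreover $\xi$ becomes trivial over an extension of degree prime to 3.
\end{lemma}

\begin{proof}
By (T1) and (T3) the class $\xi$ comes from $L$, and by Hilbert's Theorem 90 it comes from $L'$. Represent it by $\lambda\in E^*$. The Weil restriction from $E$ to $k$ of the scheme $y^2=\lambda$ is finite \'etale of degree 8. It therefore has a point over a field $M$ with $3\nmid[M:k]$. Then $\lambda$ is a square in $E\otimes M$, hence a reduced norm, and $\xi_M$ is trivial.
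\end{proof}

\section{Results from Galois Cohomology}\label{GC}

\begin{theorem}[Black, Bhaskhar]\label{coprime}
Let $H$ be a connected reductive $k$-group all of whose simple factors are of type $A$. A class in $H^1(k,H)$ which becomes trivial over finite extensions of coprime degrees is trivial.
\end{theorem}

The simply connected and adjoint cases are in \cite{Black}, and they suffice for Theorem \ref{springer}. The general case \cite[Theorem 1.2]{Bhaskhar} is used once, for the Levi subgroup $L$.

\begin{theorem}[Parimala--Sridharan--Suresh \cite{PSS}]\label{pss}
An anisotropic skew-hermitian form over a quaternion division algebra, with its canonical involution, stays anisotropic over every extension of odd degree and over the function field of the associated conic.
\end{theorem}

We refer to \cite{GMS} for the Rost invariant. The properties we need are these.

\begin{enumerate}
\item[(R1)] Let $G$ be simply connected of type $D_4$. Let $H\subset G$ be an absolutely simple subgroup which over $\bar k$ is the derived group of a Levi subgroup. All roots have the same length, so the Rost multiplier is 1 and $r_G$ restricts to $r_H$. Likewise, in the situation of (T3), $r_G$ sends $\lambda\in H^1(k,L')$ to $\cor_{E/k}((\lambda)\cup[Q])$.
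\item[(R2)] If $\tau_\xi:H^1(k,G^\xi)\to H^1(k,G)$ is the twisting bijection, then $r_G(\tau_\xi(\eta))=r_{G^\xi}(\eta)+r_G(\xi)$ \cite{Gille}.
\item[(R3)] If $B$ is central simple of prime degree, the Rost invariant of $SL_1(B)$ has trivial kernel. This is due to Merkurjev and Suslin \cite{MS}, and to Gille \cite{Gille} when the degree equals the characteristic.
\item[(R4)] If $\xi\in H^1(k,Spin(q))$ maps to the quadratic form $q'$, then $q'\perp-q$ lies in $I^3k$ and its Arason invariant is the Rost invariant of $\xi$ \cite[\S31.B]{KMRT}. The kernel of the Arason invariant is $I^4k$ \cite{OVV}.
\end{enumerate}

\section{Groups of Type $A_2$}\label{A2}

In this section $E/k$ is a separable cubic field extension and $H$ is a simply connected $k$-group of type $A_2$ with center $Z$. Thus $H=SU(B,\tau)$, where $B$ has degree 3 over a quadratic \'etale $k$-algebra $K$. Put $F=K$ if $K$ is a field and $F=k$ otherwise. Then $H_F$ is of inner type and $EF=E\otimes F$ is a field.

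Write $H=H_0^\gamma$ with $H_0$ quasisplit and $\gamma\in H^1(k,H_0/Z)$. The \emph{Tits class} of $H$ is $t(H)=\partial\gamma\in H^2(k,Z)$, where $\partial$ is the connecting map. (In characteristic 3 we use flat cohomology.) This class is killed by 3, and it vanishes exactly when $B$ is split. For $\zeta\in H^1(k,H/Z)$ we have \cite[I.5.7]{Serre}
\begin{equation}\label{titstwist}
t(H^\zeta)=t(H)+\partial\zeta .
\end{equation}

\begin{definition}
The automorphism group of the root system $A_2$ is $W(A_2)\times\{\pm1\}$. A maximal $k$-torus $S\subset H$ therefore gives, by projection, a homomorphism $\Gamma\to W(A_2)\cong\mathfrak S_3$. We say that $S$ is \emph{of type $E$} if the corresponding cubic \'etale algebra is $E$.
\end{definition}

\begin{lemma}\label{lift}
Let $S\subset H$ be a maximal torus of type $E$. Then $t(H)_E=0$. For every $t\in H^2(k,Z)$ with $t_E=0$ there is a class $\zeta\in H^1(k,S/Z)$ such that $\partial\zeta=t$ and $\zeta_E=0$.
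\end{lemma}

\begin{proof}
Over $F$ we have $Z=\mu_3$, $S=R^1_{EF/F}G_m$ and $S/Z=(R_{EF/F}G_m)/G_m$. Both tori become quasitrivial over $EF$. In particular $H_{EF}$ is isotropic of inner type $A_2$, hence split. Since $[EF:E]\leq2$ and $3t(H)=0$, we get $t(H)_E=0$.

The description of $S/Z$ shows that $\partial$ identifies $H^1(F,S/Z)$ with the subgroup $\Br(EF/F)$ of $H^2(F,\mu_3)$. So $t_F=\partial\zeta'$ for some $\zeta'$. We have $\zeta'_{EF}=0$, because $H^1(EF,S/Z)=0$. Put $\zeta=[F:k]\cor_{F/k}(\zeta')$. Then $\partial\zeta=[F:k]^2t=t$ and $\zeta_E=[F:k]\cor_{EF/E}(\zeta'_{EF})=0$.
\end{proof}

\begin{lemma}\label{torus}
Suppose that $H_E$ is quasisplit.
\begin{enumerate}
\item $H$ contains a maximal torus of type $E$.
\item If $t(H)=0$, then $H$ is isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $E=k(\theta)$ and let $f$ be the minimal polynomial of $\theta$. The hermitian form $\Tr_{E\otimes K/K}(\bar xy/f'(\theta))$ on $E\otimes K$ vanishes at $x=y=1$, so its special unitary group is $H_0$. The elements $x\in E\otimes K$ with $x\bar x=1$ and $N_{E\otimes K/K}(x)=1$ define a maximal torus $S\subset H_0$ of type $E$.

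Since $H_E$ is quasisplit, $\gamma_E$ is trivial, and so $t(H)_E=0$. Lemma \ref{lift} gives $\zeta\in H^1(k,S/Z)$ with $\partial\zeta=\partial\gamma$ and $\zeta_E=0$. Regard $\zeta$ as a class in $H^1(k,H_0/Z)$. It agrees with $\gamma$ over $E$. It also agrees with $\gamma$ over $F$, because $\partial$ is injective on $H^1(F,PGL_3)$. Theorem \ref{coprime}, applied to $H_0^\zeta/Z$, gives $\gamma=\zeta$. Thus $H\cong H_0^\zeta$. Twisting by a cocycle in $S/Z$ changes neither $S$ nor the Galois action on its roots, which proves (1).

(2) Here $H$ is either $SL_3$ or the special unitary group of a hermitian form $h$ of rank 3 over the field $K$. In the second case the quadratic form $x\mapsto h(x,x)$ is isotropic over $E$, hence over $k$ by Springer's theorem.
\end{proof}

\begin{lemma}\label{vanish}
Let $u\in H^1(k,H)$ be trivial over $E$. Then $u$ is trivial in each of the following cases:
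\begin{enumerate}
\item $t(H)=0$;
\item $r_H(u)$ vanishes over an extension $M/k$ of degree prime to 3.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $H_F=SL_3$ and $u_F$ is trivial. In case (2), (R3) shows that $u$ is trivial over a compositum of $M$ and $F$. Either way $u$ is trivial over an extension of degree prime to 3 and over one of degree 3. Apply Theorem \ref{coprime}.
\end{proof}

\section{Classical Groups of Type $D_4$}\label{CL}

The next proposition will be applied over the cubic field of a trialitarian group.

\begin{proposition}\label{classical}
Let $(A,\sigma)$ be an algebra of degree 8 with orthogonal involution over a field $F$. Let $G=Spin(A,\sigma)$ and let $X$ be the variety of isotropic right ideals of reduced dimension 2.
\begin{enumerate}
\item If $X$ has a zero cycle of odd degree, then $X(F)\neq\emptyset$.
\item If $X(F)\neq\emptyset$, then $r_G$ has trivial kernel on $H^1(F,G)$.
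\end{enumerate}
\end{proposition}

\begin{proof}
(1) The variety $X$ has a point over an extension of odd degree. Such an extension does not change the index of $A$, so this index divides 2. If $A$ is split, Springer's theorem shows that the underlying quadratic form has Witt index at least 2. Otherwise $\sigma$ is adjoint to a skew-hermitian form over a quaternion division algebra. This form is isotropic by Theorem \ref{pss}, and an isotropic line gives a point of $X$.

(2) The involution $\sigma$ is adjoint to a skew-hermitian form $h=h_0\perp\mathbb H$ over a quaternion algebra $Q$, possibly split. Here $h_0$ has rank 2 and $\mathbb H$ is hyperbolic of rank 2. Let $\xi\in H^1(F,G)$ satisfy $r_G(\xi)=0$, and let $h'$ be its image in $H^1(F,O(h))$.

Put $F'=F$ if $Q$ is split, and otherwise let $F'$ be the function field of the conic of $Q$. Over $F'$ the form $h'\perp-h_0$ corresponds to a quadratic form of dimension 12, which lies in $I^4F'$ by (R4). By the Arason--Pfister Hauptsatz \cite[X.5.1]{Lam} it is hyperbolic. Hence $h'\perp-h_0$ is hyperbolic over $F$, by Theorem \ref{pss} if $Q$ is a division algebra. So $h'\cong h$.

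Next we show that the image of $\xi$ in $H^1(F,O^+(h))$ is trivial. The kernel of $H^1(F,O^+(h))\to H^1(F,O(h))$ consists of the trivial class and the class $\eta$ of the cocycle $s\mapsto g^{-1}s(g)$, where $g$ is an improper isometry over $F_s$. If $Q$ is split, we can take $g$ rational and $\eta$ is trivial. If not, take $g$ in $O(\mathbb H)(F_s)$. We have
\[
Spin(\mathbb H)=SL_2\times SL_1(Q),\qquad O^+(\mathbb H)=Spin(\mathbb H)/\mu_2,
\]
with $\mu_2$ embedded diagonally. Conjugation by $g$ is an isomorphism from $Spin(\mathbb H)^\eta$ to $Spin(\mathbb H)$ which interchanges the two factors. So twisting by $\eta$ changes the Brauer class of each factor by $[Q]$. The image of $\eta$ in $H^2(F,\mu_2)$ is therefore $[Q]\neq0$, and $\eta$ does not lift to $Spin(h)$.

It follows that $\xi$ comes from the kernel $\mu_2$ of $Spin(h)\to O^+(h)$. This kernel lies in $Spin(\mathbb H)$ and $H^1(F,SL_2)=1$, so $\xi$ comes from $H^1(F,SL_1(Q))$. By (R1) and (R3), $\xi$ is trivial.
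\end{proof}

\section{Descent from the Cubic Field}\label{TW}

Throughout this section $G$ is simply connected and trialitarian, with cubic field $E$. Our aim is the following theorem.

\begin{theorem}\label{key}
Suppose that $X(E)\neq\emptyset$. Then there are a simply connected $k$-subgroup $H\subset G$ of type $A_2$ with Rost multiplier 1, and a class $u\in H^1(k,H)$, such that $u_E$ is trivial and $G^u$ is isotropic.
\end{theorem}

Put $\Phi_1=\{\varepsilon_i-\varepsilon_j:1\leq i,j\leq3,\ i\neq j\}$. A vector orthogonal to $\Phi_1$ has its first three coordinates equal. Consequently
\begin{equation}\label{noroot}
\text{no root of $\Phi$ is orthogonal to $\Phi_1$.}
\end{equation}
Fix a maximal torus $T_*$ of $G_{\bar k}$, and let $H_*\cong SL_3$ be generated by the root subgroups of $\Phi_1$. It is the derived group of a Levi subgroup. By \eqref{noroot}, the centralizer of the torus $T_*\cap H_*$ is $T_*$. The identity component of the normalizer of $H_*$ acts on $H_*$ by inner automorphisms, so it equals $H_*T_*$ and has dimension 10.

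\subsection*{The first subgroup}

\begin{proposition}\label{first}
If $X(E)\neq\emptyset$, then $G$ has a $k$-subgroup $H$ which is conjugate to $H_*$ over $\bar k$ and is quasisplit over $E$.
\end{proposition}

\begin{proof}
We work first over $\bar k$. For $x\in X(\bar k)$ let $U_x$ be the center of the unipotent radical of the corresponding parabolic. The map $x\mapsto U_x$ identifies $X(\bar k)$ with the conjugacy class of root subgroups. The $H_*$-conjugates of a root subgroup of $H_*$ form an orbit $V\subset X$ of dimension 3.

Let $V^\circ\subset V^3$ be the set of triples $(y_1,y_2,y_3)$ such that the Lie algebras of the $U_{y_i}$ generate $\mathfrak{sl}_3$. This set is open. It is nonempty, since the matrix units $e_{12},e_{23},e_{31}$ generate $\mathfrak{sl}_3$. For a triple in $V^\circ$, the groups $U_{y_i}$ generate $H_*$. Consider
\[
\phi:G\times V^\circ\to X^3,\qquad (g,y)\mapsto gy .
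\]
If $gy=g'y'$, then $g^{-1}g'$ normalizes $H_*$, and $y'$ is determined by $g'$ and $gy$. So the fibers of $\phi$ have dimension at most 10. The image has dimension at least $28+9-10=27=\dim X^3$, and thus contains a dense open set $\Omega$.

As $X(E)\neq\emptyset$, the variety $X_E$ contains an open affine space, and so does $R_{E/k}X_E$. Since $k$ is infinite, there is a point of $X(E)$ whose triple of conjugates $(x_1,x_2,x_3)\in X(k_s)^3$ lies in $\Omega$. Let $H$ be generated by $U_{x_1},U_{x_2},U_{x_3}$. It is defined over $k_s$ \cite[2.2]{Borel} and stable under $\Gamma$, hence defined over $k$. By the choice of $\Omega$ it is conjugate to $H_*$ over $\bar k$.

Finally, $U_{x_1}$ is a group of transvections in $H_{k_s}\cong SL_3$. Its normalizer in $H$ is the stabilizer of a full flag, that is, a Borel subgroup. This Borel subgroup is stable under the stabilizer of $x_1$ in $\Gamma$, so it is defined over $E$.
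\end{proof}

\subsection*{The second subgroup}

Assume from now on that $X(E)\neq\emptyset$, and let $H_1$ be the subgroup just constructed. By Lemma \ref{torus} it has a maximal torus $S_1$ of type $E$. The centralizer $T$ of $S_1$ in $G$ is a maximal $k$-torus which normalizes $H_1$. We identify the roots of $T$ in $G$ with $\Phi$ in such a way that the roots of $H_1$ are $\Phi_1$.

\begin{lemma}\label{roots}
There is a $\Gamma$-stable subsystem $\Phi_2\subset\Phi$ of type $A_2$ such that:
\begin{enumerate}
\item the homomorphism $\Gamma\to\Aut(\Phi_2)\to W(\Phi_2)$ corresponds to $E$;
\item the inner product $\mathbb Z\Phi_1\times\mathbb Z\Phi_2\to\mathbb Z$ is a perfect pairing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W'\subset\Aut(\Phi)$ be the subgroup fixing $\Phi_1$ pointwise. Its intersection with $W(\Phi)$ is generated by the reflections in roots orthogonal to $\Phi_1$, so it is trivial by \eqref{noroot}. On the other hand, $W'$ contains the reflections in $\varepsilon_4$ and in $\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4)$. These generate a dihedral group of order 6 acting on the plane $\Phi_1^\perp$. Hence $W'$ is this group, and it maps isomorphically onto $\Aut(\Phi)/W(\Phi)\cong\mathfrak S_3$. The stabilizer of $\Phi_1$ in $\Aut(\Phi)$ is
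\[
W(\Phi_1)\times W'\times\{\pm1\}.
\]

Let $a:\Gamma\to W(\Phi_1)$ and $b:\Gamma\to W'$ be the first two components of the Galois action. The map $a$ corresponds to $E$ by the choice of $S_1$. Since $-1\in W(\Phi)$, the map $b$ gives the action on the Dynkin diagram, and it too corresponds to $E$. So $b=\iota\circ a$ for some isomorphism $\iota:W(\Phi_1)\to W'$. In other words $\Gamma$ acts through $\Delta\times\{\pm1\}$, where $\Delta\cong\mathfrak S_3$ is the graph of $\iota$.

Let $\omega\in\Delta$ have order 3. It is a rotation of order 3 on the span of $\Phi_1$ and also on $\Phi_1^\perp$, so $1+\omega+\omega^2=0$. For each root $\beta$, the set $\{\pm\beta,\pm\omega\beta,\pm\omega^2\beta\}$ is therefore a subsystem of type $A_2$. The 24 roots are partitioned into four such subsystems, one of which is $\Phi_1$. The group $\Delta\times\{\pm1\}$ permutes the other three through the quotient $\Delta/\langle\omega\rangle$ of order 2, so it stabilizes one of them. Call it $\Phi_2$.

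The map $\Delta\to\Aut(\Phi_2)\to W(\Phi_2)$ does not kill $\omega$, so it is an isomorphism. This proves (1).

For (2), choose $\alpha\in\Phi_1$ and $\beta\in\Phi_2$, and put $n_j=(\alpha,\omega^j\beta)$. The integers $n_0,n_1,n_2$ lie in $\{0,\pm1\}$ and have sum zero. They are not all zero, by \eqref{noroot}. So they are $0,1,-1$ in some order. In the bases $\alpha,\omega\alpha$ and $\beta,\omega\beta$ the pairing has determinant
\[
\det\begin{pmatrix}n_0&n_1\\ n_2&n_0\end{pmatrix}=n_0^2-n_1n_2=1.\qedhere
\]
\end{proof}

Let $H_2$ be the $k$-subgroup generated by the root subgroups of $\Phi_2$. Since $\Phi$ is simply laced, $\Phi_2$ is the intersection of $\Phi$ with a plane. Over $k_s$ the group $H_2$ is thus the derived group of a Levi subgroup, and it is simply connected. Its maximal torus $S_2=T\cap H_2$ is of type $E$ by Lemma \ref{roots}(1).

Let $Z_i$ be the center of $H_i$. The torus $T$ acts on $H_i$ by conjugation through a $k$-homomorphism $p_i:T\to S_i/Z_i$. The character lattice of $S_i/Z_i$ is $\mathbb Z\Phi_i$. Identifying roots with coroots, so is the cocharacter lattice of $S_i$. Lemma \ref{roots}(2) therefore says that
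\begin{equation}\label{iso}
p_2:S_1\to S_2/Z_2\quad\text{and}\quad p_1:S_2\to S_1/Z_1\quad\text{are isomorphisms.}
\end{equation}

\subsection*{The two twists}

\begin{proof}[Proof of Theorem \ref{key}]
For a cocycle $c$ with values in $T$, the group $G^c$ contains $T$, $H_1^c$ and $H_2^c$. By \eqref{titstwist},
\[
t(H_i^c)=t(H_i)+\partial p_i(c),
\]
and $\partial p_i(c)=0$ if $c$ takes values in $S_i$. By Lemma \ref{lift} and \eqref{iso} there are classes $u\in H^1(k,S_1)$ and $v\in H^1(k,S_2)$ with
\[
u_E=0,\qquad v_E=0,\qquad \partial p_2(u)=-t(H_2),\qquad \partial p_1(v)=-t(H_1).
\]

Form $u+v$ in $H^1(k,T)$. The group $H_1^{u+v}$ has trivial Tits class. Over $E$ it is isomorphic to $H_1$, hence quasisplit. By Lemma \ref{torus}(2) it is isotropic, and so $G^{u+v}$ is isotropic.

The group $H_2^u$ also has trivial Tits class. By Lemma \ref{vanish}(1), the image of $v$ in $H^1(k,H_2^u)$ is trivial. Hence so is its image in $H^1(k,G^u)$, and
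\[
G^u\cong(G^u)^v=G^{u+v}.
\]
Thus $G^u$ is isotropic. Take $H=H_1$, which has Rost multiplier 1 by (R1), and the image of $u$ in $H^1(k,H_1)$.
\end{proof}

\section{Main Results}\label{MR}

\begin{proof}[Proof of Theorem \ref{springer}]
We may assume that $G$ is simply connected. The nonempty $\Gamma$-stable sets of vertices are $\{\alpha_2\}$, $\{\alpha_1,\alpha_3,\alpha_4\}$ and the whole diagram.

Suppose first that $Y=X$. Then $X_E$ has a zero cycle of odd degree, so $X(E)\neq\emptyset$ by (T2) and Proposition \ref{classical}(1). Let $H$ and $u$ be as in Theorem \ref{key}. By hypothesis $X$ also has a point over a field $M$ of degree prime to 3. Over $M$, both $G$ and $G^u$ are trialitarian and isotropic. By Lemma \ref{levi}, the image of $u$ in $H^1(M',G)$ is trivial for some $M'/M$ of degree prime to 3. Hence
\[
r_H(u)_{M'}=r_G(u)_{M'}=0 .
\]
Lemma \ref{vanish}(2) shows that $u$ is trivial. So $G\cong G^u$ is isotropic, and $X(k)\neq\emptyset$ by (T1).

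For the other two types, (T1) shows that $Y$ has a point over a field exactly when $G$ is quasisplit over it. Then $X$ also has a zero cycle of degree prime to 6, so $X(k)\neq\emptyset$ by the first case. The group $G$ becomes quasisplit over an extension $N/k$ of odd degree. The algebra $Q$ of (T3) is therefore split by every factor of $E\otimes N$. One of these factors has odd degree over $E$, so $Q$ is split. Thus $G$ is quasisplit and $Y(k)\neq\emptyset$.

Finally, suppose that $G$ becomes isotropic over an extension $N$ of degree prime to 6. Since $G_N$ is trialitarian, $X(N)\neq\emptyset$ by (T1). Hence $X(k)\neq\emptyset$, and $G$ is isotropic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $\xi\in H^1(k,G)$ satisfy $r_G(\xi)=0$. By Proposition \ref{classical}(2), $\xi_E$ is trivial, so $X^\xi(E)\neq\emptyset$. Apply Theorem \ref{key} to $G^\xi$ to obtain $H\subset G^\xi$ and $u\in H^1(k,H)$. The twist of $G$ by $\tau_\xi(u)$ is $(G^\xi)^u$, which is isotropic. By Lemma \ref{levi}, $\tau_\xi(u)$ becomes trivial over an extension $M$ of degree prime to 3. By (R2),
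\[
r_H(u)_M=r_{G^\xi}(u)_M=r_G(\tau_\xi(u))_M-r_G(\xi)_M=0 .
\]
So $u$ is trivial by Lemma \ref{vanish}(2), and $\xi=\tau_\xi(u)$. Thus $G^\xi$ is isotropic and $\xi_M$ is trivial.

By (T3), $\xi$ is the image of a class in $H^1(k,L)$, and this class becomes trivial over $E$ and over $M$. The simple factors of $L$ are of type $A_1$, so the class is trivial by Theorem \ref{coprime}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
If $G^\xi$ is isotropic, then $r_G(\xi)$ has the stated form by Lemma \ref{levi} and (R1).

Conversely, suppose that $r_G(\xi)=\cor_{E/k}((\lambda)\cup[Q])$. Let $\eta\in H^1(k,G)$ be the image of $\lambda\in H^1(k,L')$. Then $G^\eta$ is isotropic by (T3). By (R1) and (R2), the class $\tau_\eta^{-1}(\xi)\in H^1(k,G^\eta)$ has Rost invariant $r_G(\xi)-r_G(\eta)=0$. Theorem \ref{kernel}, applied to $G^\eta$, gives $\xi=\eta$. So $G^\xi$ is isotropic.
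\end{proof}

\begin{thebibliography}{99}

\bibitem{Bhaskhar} N. Bhaskhar, \emph{On Serre's injectivity question and norm principle}, Comment. Math. Helv. \textbf{91} (2016), 145--161.

\bibitem{Black} J. Black, \emph{Zero cycles of degree one on principal homogeneous spaces}, J. Algebra \textbf{334} (2011), 232--246.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, second ed., Springer, 1991.

\bibitem{Chernousov} V. Chernousov, \emph{The kernel of the Rost invariant, Serre's conjecture II and the Hasse principle for quasi-split groups ${}^{3,6}D_4$, $E_6$, $E_7$}, Math. Ann. \textbf{326} (2003), 297--330.

\bibitem{CSUW} A. M. Cohen, A. Steinbach, R. Ushirobira and D. Wales, \emph{Lie algebras generated by extremal elements}, J. Algebra \textbf{236} (2001), 122--154.

\bibitem{GaribaldiIso} S. Garibaldi, \emph{Isotropic trialitarian algebraic groups}, J. Algebra \textbf{210} (1998), 385--418.

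\bibitem{GaribaldiRost} S. Garibaldi, \emph{The Rost invariant has trivial kernel for quasi-split groups of low rank}, Comment. Math. Helv. \textbf{76} (2001), 684--711.

\bibitem{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, Amer. Math. Soc., 2003.

\bibitem{GP} N. Geldhauser and V. Petrov, \emph{Tits construction and Rost invariant}, arXiv:2408.10969.

\bibitem{Gille} P. Gille, \emph{Invariants cohomologiques de Rost en caract\'eristique positive}, $K$-Theory \textbf{21} (2000), 57--100.

\bibitem{GS} P. Gille and N. Semenov, \emph{Zero cycles on projective varieties and the norm principle}, arXiv:0801.2114.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

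\bibitem{MS} A. Merkurjev and A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

\bibitem{Nokhodkar} A.-H. Nokhodkar, \emph{A Galois-type Springer theorem for hermitian and generalized quadratic forms}, arXiv:2611.06177.

\bibitem{OVV} D. Orlov, A. Vishik and V. Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. \textbf{165} (2007), 1--13.

\bibitem{Parimala} R. Parimala, \emph{Homogeneous varieties --- zero-cycles of degree one versus rational points}, Asian J. Math. \textbf{9} (2005), 251--256.

\bibitem{PSS} R. Parimala, R. Sridharan and V. Suresh, \emph{Hermitian analogue of a theorem of Springer}, J. Algebra \textbf{243} (2001), 780--789.

\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 2002.

\bibitem{Tits} J. Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 33--62.

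\end{thebibliography}

\end{document}
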